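\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\begin{document}
\title{On the range of exponents for the degenerate $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $\sigma_k[D^2u]=f\geq0$ and ask for which $(s,p)$ the condition $f^{1/p}\in C^s$ forces $u\in C^{1,1}(\overline\Omega)$. For $2\leq s\leq\infty$ this happens if and only if
\[
p\min\{s,4\}\geq2k-2 .
\]
Thus the known optimal conditions $f^{1/(k-1)}\in C^{1,1}$ and $f^{3/(2k-2)}\in C^{2,1}$ lie on a line which continues to $f^{2/(k-1)}\in C^{3,1}$ and no further. We also show that second derivatives of $f$ are not needed: it suffices that $f^\gamma$ be Lipschitz for some $\gamma<1/(2k-2)$, and for $k\geq3$ the inequality must be strict. For the Monge-Amp\`ere equation the boundary values are arbitrary. For $k<n$ we assume that they are constant or that $f>0$ on $\partial\Omega$.
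\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded domain and $2\leq k\leq n$. We are concerned with the problem
\begin{equation}\label{DP}
\begin{cases}
\sigma_k\big[D^2u\big]=f\geq0\quad\text{in }\Omega,\\
u=\varphi\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma_k[A]$ is the $k$-th elementary symmetric function of the eigenvalues of $A$. We write $\Gamma_k$ for the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. A $C^2$ function is $k$-admissible if its Hessian lies in $\Gamma_k$, and $\partial\Omega$ is strictly $(k-1)$-convex if its second fundamental form lies in $\Gamma_{k-1}$. On such a domain, \eqref{DP} with continuous data has a unique continuous admissible viscosity solution, which depends continuously on $f$ in the uniform norm \cite{Tr97}. We call it \emph{the solution}. The question is when it belongs to $C^{1,1}(\overline\Omega)$.

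Krylov \cite{Kr} and Ivochkina-Trudinger-Wang \cite{ITW} proved that $f^{1/k}\in C^{1,1}$ is sufficient. For the Monge-Amp\`ere equation this was improved to $f^{1/(n-1)}\in C^{1,1}$ by Guan \cite{Guan} for $\varphi=0$, and by Guan-Trudinger-Wang \cite{GTW} for general $\varphi$. For $k<n$, the condition $f^{1/(k-1)}\in C^{1,1}$ was treated by Dong \cite{Dong} for $\varphi=0$, by Jiao-Wang \cite{JW} for convex solutions, by Lyu \cite{Lyu2} for $k=2$, and recently in full by Jiao-Wang-Yan-Yin \cite{JWYY}. The exponent is optimal by the examples of Wang \cite{Wang} and Dinew-Pli\'s-Zhang \cite{DPZ}.

Lyu \cite{Lyu} found that one more derivative allows a larger exponent. He proved $C^{1,1}$ regularity for the Monge-Amp\`ere equation when $f^{3/(2n-2)}\in C^{2,1}$ and $f\geq0$ near $\overline\Omega$. For $5\leq k<n$ he obtained it when $f^{3/(2k-2)}\in C^{2,1}$, assuming a lower bound for $\Delta u$. Both optimal conditions have the form
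\[
f^{1/p}\in C^s,\qquad ps=2k-2,
\]
where $C^s$ means $C^{j,\alpha}$ with $s=j+\alpha$ and $0<\alpha\leq1$. It is natural to ask how far this line extends in either direction. If it reached $p=1$, then smoothness of $f$ alone would suffice, which is the situation sought in \cite{GTW} for geometric applications.

Our positive results hold under either of the following conditions, where $\Omega\Subset\Omega_0$:
\begin{align*}
&(\mathrm A)\quad f\geq0\text{ in }\Omega_0,\text{ and }f^{1/(k-1)}\text{ is bounded and semiconvex in }\Omega_0;\\
&(\mathrm B)\quad f\geq0\text{ in }\Omega,\text{ and }f^{\gamma}\in C^{0,1}(\overline\Omega)\text{ for some }0<\gamma<1/(2k-2).
\end{align*}
Condition (A) contains $f^{1/(k-1)}\in C^{1,1}(\overline\Omega)$: extend this function and take the positive part. It also contains all the conditions on $f$ in \cite{Lyu}, by Lemma \ref{roots}. Condition (B) involves no second derivative.

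\begin{theorem}\label{MA}
Let $k=n$, let $\partial\Omega\in C^{3,1}$ be uniformly convex, and let $\varphi\in C^{3,1}(\partial\Omega)$. If $f$ satisfies {\rm(A)} or {\rm(B)}, then the solution of \eqref{DP} belongs to $C^{1,1}(\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{KH}
Let $2\leq k\leq n$, let $\partial\Omega\in C^{3,1}$ be strictly $(k-1)$-convex, and let $\varphi\in C^{3,1}(\partial\Omega)$. Suppose that $\varphi$ is constant or that $f>0$ on $\partial\Omega$. If $f$ satisfies {\rm(A)} or {\rm(B)}, then the solution of \eqref{DP} belongs to $C^{1,1}(\overline\Omega)$.
\end{theorem}

The next theorem shows that the line $ps=2k-2$ breaks down at both ends.

\begin{theorem}\label{CE}
Let $2\leq k\leq n$ and $p>0$. Assume one of the following:
\begin{align*}
&(\mathrm i)\quad p<(k-1)/2\ \text{ and }\ s=\infty;\\
&(\mathrm{ii})\quad ps=2k-2\ \text{ and }\ 1\leq s<2-2/k;\\
&(\mathrm{iii})\quad ps<2k-2\ \text{ and }\ s\geq1.
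\end{align*}
Then there are a smooth uniformly convex domain $\Omega\Subset\Omega_0$ and a nonnegative $g\in C^s(\overline{\Omega_0})$ such that the solution of \eqref{DP} with $f=g^p$ and $\varphi=0$ is not in $C^{1,1}_{\rm loc}(\Omega)$.
\end{theorem}

Case (iii) is the known obstruction of \cite{Wang,DPZ}. We include it because the example for (ii) covers it as well.

Call $(s,p)$ \emph{regular} if the solution is in $C^{1,1}(\overline\Omega)$ whenever $f=g^p$ with $0\leq g\in C^s(\overline{\Omega_0})$ and the remaining hypotheses of Theorem \ref{MA} or Theorem \ref{KH} hold.

\begin{corollary}\label{range}
For $2\leq s\leq\infty$, the pair $(s,p)$ is regular if and only if $p\min\{s,4\}\geq2k-2$. For $1\leq s<2$, it is regular if $ps>2k-2$, and it is not regular if $ps<2k-2$, or if $ps=2k-2$ and $s<2-2/k$.
\end{corollary}

In particular, $f^{2/(k-1)}\in C^{3,1}$ is sufficient, and no larger exponent is sufficient even in the class $C^\infty$. Smoothness of $f\geq0$ is therefore enough exactly when $k\leq3$. For $k\geq3$, the condition $f^\gamma\in C^{0,1}$ is sufficient exactly when $\gamma<1/(2k-2)$.

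\begin{remark}[Earlier work]
Theorem \ref{MA} contains the existence theorem of \cite{GTW} and \cite[Theorem 1.1]{Lyu}. Under the boundary hypothesis of Theorem \ref{KH}, it is enough in \cite[Theorem 1.3]{Lyu} to assume the condition on $f$, with no bound for $\Delta u$ and no restriction $k\geq5$. For constant $\varphi$, case {\rm(A)} is essentially contained in the estimates of \cite{Guan,Dong,JW}. Regularity for right-hand sides without second derivatives is known when $\inf f>0$; see \cite{TW,Lyu3}.
\end{remark}

\begin{remark}[Cases not covered]
We do not treat $k<n$ when $\varphi$ is nonconstant and $f$ has zeros on $\partial\Omega$. In that case \cite{JWYY,Lyu} are not superseded. For $s\geq1$, the only pairs which Corollary \ref{range} leaves undecided are those with $ps=2k-2$ and $2-2/k\leq s<2$.
\end{remark}

Section 2 collects preliminary facts. In Section 3 we reduce the $C^2$ estimate to a quadratic bound at the boundary. Section 4 proves this bound, using only first derivatives of $f$, when the tangential Hessian is nondegenerate, and gives Theorem \ref{KH}. Section 5 removes the nondegeneracy for $k=n$. Section 6 contains the counterexamples.

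\medskip\noindent\textbf{Notation.}

\noindent 1. $m=k-1$ and $G=f^{1/m}$.

\noindent 2. $F^{ij}=\partial\sigma_k/\partial u_{ij}$, $\F=\sum F^{ii}$ and $L=F^{ij}\partial_{ij}$.

\noindent 3. $\nu$ is the interior unit normal, $\mathrm{II}$ is the second fundamental form of $\partial\Omega$, and $A:B=\operatorname{tr}(AB)$.

\noindent 4. $c$ and $C$ are positive constants which may change from line to line.

\section{Preliminaries}

The first lemma sharpens \cite[Lemma 2.1]{Lyu}. For $s=4$ it also follows from the Fefferman-Phong decomposition, as used in \cite{Guan}.

\begin{lemma}\label{roots}
Let $0\leq g\in C^s(\overline{\Omega_0})$. If $1\leq s\leq2$, then $g^{1/s}$ is Lipschitz near $\overline\Omega$. If $2\leq s\leq4$ and $\lambda\geq2/s$, then $g^\lambda$ is semiconvex near $\overline\Omega$.
\end{lemma}

\begin{proof}
After cutting off, mollifying and adding a small constant, we may assume that $g$ is smooth and positive on $\mathbb R^n$, with controlled $C^s$ norm. Fix $x$ and a unit vector $e$, and put
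\[
h(t)=g\big(x+g(x)^{1/s}te\big)/g(x).
\]
Then $h(0)=1$, and the $C^s$ seminorm of $h$ is bounded. For $s\leq2$, the inequalities $h(\pm1)\geq0$ give $|h'(0)|\leq C$, which is the first claim.

For $2\leq s\leq4$ we use $|t|^s\leq t^2+t^4$. There is $a\in\mathbb R$ such that
\[
0\leq h(t)\leq1+h'(0)t+\tfrac12h''(0)t^2+at^3+C(t^2+t^4)\quad\text{on }\mathbb R .
\]
This nonnegative quartic equals $|Z(t)|^2$ for a complex quadratic $Z$ with $|Z''|=2\sqrt C$. Since $|Z|''(0)\geq-|Z''|$, we get $h''(0)-\frac12h'(0)^2\geq-C'$. As $\lambda\geq1/2$,
\[
(g^\lambda)_{ee}\geq\lambda g^{\lambda-1}\Big(g_{ee}-\frac{g_e^2}{2g}\Big)\geq-Cg^{\lambda-2/s}.\qedhere
\]
\end{proof}

Corollary \ref{range} follows from this lemma and Theorems \ref{MA}--\ref{CE}.

We use the following standard properties of $A\in\Gamma_k$; see \cite{CNS,Tr95}.
\begin{itemize}
\item $(F^{ij})>0$, $|A|\leq\sigma_1[A]$, and $F^{ij}A_{ij}=k\sigma_k[A]$.
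\item $F^{ij}B_{ij}\geq0$ for all $B\in\overline{\Gamma_k}$, and the restriction of $A$ to a hyperplane lies in $\Gamma_m$.
\item $Q[A]=(\sigma_k[A]/\sigma_1[A])^{1/m}$ is concave on $\Gamma_k$.
\item $\F\geq c\,\sigma_1^{1/m}\sigma_k^{1-1/m}$, by the Newton-Maclaurin inequalities.
\end{itemize}
For a $k$-admissible solution, the last property gives
\begin{equation}\label{small}
f+|Df|\leq C\|G\|_{C^1}(\Delta u)^{-1/m}\F .
\end{equation}
Expansion along the last row gives one more fact.

\smallskip\noindent(E) \emph{Suppose that the upper left $(n-1)\times(n-1)$ block of $B$ lies in a compact subset of $\Gamma_m$ and that the entries $B_{\alpha n}$, $\alpha<n$, are bounded. Then $B-cI\in\Gamma_k$ as soon as $B_{nn}\geq C$.}
\smallskip

To prove Theorems \ref{MA} and \ref{KH} we approximate $f$. In case (A) we mollify $G$ and add a small constant. In case (B) we do the same to a nonnegative Lipschitz extension of $f^\gamma$. Thus in Sections 3--5 the function $G$ is smooth and positive, $\|G\|_{C^1}\leq K$ on a fixed neighborhood of $\overline\Omega$, and on that neighborhood
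\[
(\mathrm A)\quad D^2G\geq-KI\qquad\text{or}\qquad(\mathrm B)\quad|DG|\leq KG^\theta,\quad\theta=1-m\gamma\in(1/2,1).
\]
In case (B), $\sqrt G$ is uniformly Lipschitz. By \cite[Theorem 1.1]{Tr95}, problem \eqref{DP} then has a $k$-admissible solution $u\in C^3(\overline\Omega)\cap C^\infty(\Omega)$. It suffices to bound $|D^2u|$ independently of $\inf_\Omega f$.

\section{Reduction to the boundary}

The barriers of \cite{CNS} bound $u$ in $\Omega$ and $Du$ on $\partial\Omega$. Take $x_0$ at distance $1$ from $\Omega$ and a unit vector $e$. At an interior maximum of $u_e+\Lambda|x-x_0|^2$ we have $\Delta u\geq|D^2u|\geq2\Lambda$ and $f_e+2\Lambda\F\leq0$. For large $\Lambda$ this contradicts \eqref{small}. Hence $\|u\|_{C^1(\overline\Omega)}\leq C$.

The boundary estimate which we need is
\begin{equation}\label{BE}
|u(y+t\nu)-u(y)-tu_\nu(y)|\leq Ct^2,\qquad y\in\partial\Omega,\quad0\leq t\leq c.
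\end{equation}
In case (B) we cannot differentiate the equation twice, and we work with averages of $u$ instead. Averaging combined with the concavity of $Q$ appears, for positive $f$, in \cite[Section 3]{Lyu3} and in the work of Chen-Zhou-Zhu cited there.

\begin{lemma}\label{reduce}
If \eqref{BE} holds, then $|D^2u|\leq C$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $v=\Delta u$. On $\partial\Omega$ the tangential Hessian $\nabla^2\varphi-u_\nu\mathrm{II}$ is bounded, and so is $u_{\nu\nu}$ by \eqref{BE}. Hence $|D^2u|\leq v\leq C$ on $\partial\Omega$, and $Du$ is Lipschitz along $\partial\Omega$. Together with \eqref{BE} this gives
\begin{equation}\label{BE2}
|u(x)-u(y)-Du(y)\cdot(x-y)|\leq C|x-y|^2,\qquad x\in\overline\Omega,\quad y\in\partial\Omega.
\end{equation}

\medskip\noindent\textbf{Case (A).} This argument is that of \cite{Guan,JW}. Apply $\Delta$ to the identity $Q[D^2u]=Gv^{-1/m}$. Use the concavity of $Q$ and the formula $Q^{ij}=\frac Qm(F^{ij}/f-\delta_{ij}/v)$. The terms containing $\Delta v$ cancel, and
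\[
\frac{G}{mf}Lv\geq\Delta G-\frac{2\,DG\cdot Dv}{mv}.
\]
At an interior maximum of $v+|x|^2$ we have $Dv=-2x$ and $Lv\leq-2\F\leq-cv^{1/m}G^{m-1}$. So $v^{1/m}\leq C+C/v$ there, and $v$ is bounded.

\medskip\noindent\textbf{Case (B).} Let $P_r$ denote the mean over $B_r(x)$. Put
\[
\beta=1-\frac1{2\theta},\qquad\omega(r)=r^2-r^{2+\beta},\qquad w(x,r)=P_ru-u(x),
\]
and fix $r_0$ with $r_0^\beta=1/4$. The function $w/\omega+|x|^2$ extends continuously to the compact set
\[
\big\{x\in\overline\Omega,\ 0\leq r\leq\min\{r_0,\operatorname{dist}(x,\partial\Omega)\}\big\},
\]
with $w/\omega=v/(2n+4)$ at $r=0$. It suffices to bound $M=w/\omega$ at a maximum point $(x,r)$.

If $r=r_0$, the bound is clear. If $r=\operatorname{dist}(x,\partial\Omega)$, it follows from \eqref{BE2}. We cannot have $r=0$ and $x\in\Omega$, because $w=v(x)r^2/(2n+4)+O(r^4)$ with $v(x)>0$, and $\beta<2$. So we may assume that $(x,r)$ is an interior point and that $M$ is large.

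\step1 \emph{Maximality in $r$ forces $v$ to oscillate.} By the divergence theorem,
\[
\partial_\rho w(x,\rho)=\frac{\rho V(\rho)}{n+2},
\]
where $V(\rho)$ is the mean of $v$ with weight $(\rho^2-|\cdot-x|^2)_+$. Since $w(x,\rho)\leq M\omega(\rho)$ with equality at $\rho=r$, we have $V(r)=(n+2)M\omega'(r)/r$ and
\[
\int_{r/2}^r\rho\big(V(\rho)-V(r)\big)d\rho\geq(n+2)(2+\beta)M\int_{r/2}^r\rho\,(r^\beta-\rho^\beta)\,d\rho\geq cMr^{2+\beta}.
\]
Let $\bar v=P_rv$ and $E=P_r|v-\bar v|$. For $r/2\leq\rho\leq r$ we have $|V(\rho)-\bar v|\leq CE$. Consequently $E\geq cMr^\beta$ and $\bar v\leq C(M+E)$, so that $E\geq cr^\beta\bar v$. Also $\bar v\geq cV(r)\geq cM$.

Put $z=v/\bar v$. Then $P_rz=1$ and $P_r(1-z)_+=E/(2\bar v)$. From the inequality $z^{-1/m}\geq1-(z-1)/m+c(1-z)_+^2$ we obtain
\begin{equation}\label{jensen}
P_r\big(z^{-1/m}\big)\geq1+cr^{2\beta}.
\end{equation}

\step2 \emph{Maximality in $x$.} We have $D^2u(x)\geq P_rD^2u+r^2I$. The matrix on the right lies in $\Gamma_k$ and has trace at least $\bar v$. By the monotonicity of $\sigma_k$ and the concavity and homogeneity of $Q$,
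\begin{equation}\label{mean}
G(x)\geq\bar v^{1/m}Q\big[P_rD^2u+r^2I\big]\geq P_r\big(Gz^{-1/m}\big)+cr^2M^{1/m}.
\end{equation}
In particular $r^2\leq CM^{-1/m}G(x)$. Since $\sqrt G$ is Lipschitz and $M$ is large, $G(x)/2\leq G\leq2G(x)$ in $B_r(x)$. Hence $G\geq G(x)-CrG(x)^\theta$ there. Now \eqref{jensen}, \eqref{mean} and Young's inequality give
\[
CrG(x)^\theta\geq G(x)r^{2\beta}+r^2M^{1/m}\geq G(x)^\theta r^{2\beta\theta+2(1-\theta)}M^{(1-\theta)/m}.
\]
The last exponent of $r$ equals $1$. Therefore $M\leq C$.
\end{proof}

\section{The boundary estimate}

We prove a local lemma, which will also be applied to rescaled solutions in Section 5. Write $x=(x',x_n)$. For a function $\rho(x')$ with $\rho(0)=0$ and $D\rho(0)=0$, set
\[
\psi=x_n-\rho(x'),\qquad U_r=\{|x'|<r,\ 0<\psi<r\},\qquad T_\alpha=\partial_\alpha+\rho_\alpha\partial_n\quad(\alpha<n).
\]
Let $v\in C^3(\overline{U_r})$ be a $k$-admissible solution of $\sigma_k[D^2v]=f=G^m$ with $v=\varphi(x')$ on $\{\psi=0\}$. We assume that, for some $K\geq1$,
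\begin{equation}\label{hyp}
\begin{gathered}
\|\rho\|_{C^3}+\|\varphi\|_{C^3}+\|v\|_{C^1}+\|G\|_{C^1}\leq K,\\
D^2\rho(0)\in\overline{\Gamma_m},\qquad D^2\varphi(0)+KD^2\rho(0)-K^{-1}I\in\Gamma_m .
\end{gathered}
\end{equation}
Part (ii) of the lemma uses the quotient $(v-\varphi)/\psi$, a device due to Krylov.

\begin{lemma}\label{local}
There are constants $c$ and $C$, depending only on $n,k,K,r$, with the following properties.

{\rm(i)} $|T_\alpha(v-\varphi)|\leq C\psi$ in $U_c$.

{\rm(ii)} If in addition $D^2\varphi(0)-v_n(0)D^2\rho(0)-K^{-1}I\in\Gamma_m$, then
\[
|v(te_n)-v(0)-tv_n(0)|\leq Ct^2\qquad\text{for }0\leq t\leq c.
\]
\end{lemma}

\begin{proof}
\step1 \emph{A barrier.} For $|z'|\leq r_1/2$ put
\[
\B=v-\varphi+(K+2)\psi-J\psi^2+\frac{|x'-z'|^2}{4K}.
\]
By \eqref{hyp} and (E), we can fix $J$ large and then $r_1$ small so that $D^2(v-\B)-cI\in\Gamma_k$ in $U_{r_1}$. Then $L\B\leq kf-c\F$. Taking $2Jr_1\leq1$ and using \eqref{small}, we have in $U_{r_1}$
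\begin{equation}\label{bar}
\B\geq\psi+c|x'-z'|^2,\qquad\B_n\geq1,\qquad L\B\leq-c\F\ \text{ where }\Delta v\geq C.
\end{equation}

Let $X$ be an affine vector field with skew-symmetric linear part, let $\zeta\in C^2$, and put $Z=Xv+\zeta$. We claim that
\begin{equation}\label{principle}
Z\leq C_0|x'-z'|^2\ \text{ on }\{\psi=0\}\quad\Longrightarrow\quad Z\leq C\big(\psi+|x'-z'|^2\big)\ \text{ in }U_{r_1},
\end{equation}
where $C$ also depends on $C_0$, $\|\zeta\|_{C^2}$ and the coefficients of $X$. Indeed, $Z\leq\Lambda\B$ on $\partial U_{r_1}$ for large $\Lambda$. At an interior maximum of $Z-\Lambda\B$ we have $Z_n\geq\Lambda$, so $\Delta v\geq c\Lambda-C$. The equation is invariant under rigid motions, so $LZ=Xf+L\zeta\geq-C\F$ there. For large $\Lambda$ we get $L(Z-\Lambda\B)>0$, which is impossible.

\step2 \emph{Proof of {\rm(i)}.} Let $z=(z',\rho(z'))$, and let $\tau$ be the value of $T_\alpha$ at $z$. With $\nu$ and $\mathrm{II}$ taken at $z$, set
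\[
X=\tau+\langle\mathrm{II}\,\tau,x-z\rangle\nu-\langle\nu,x-z\rangle\mathrm{II}\,\tau .
\]
On $\{\psi=0\}$ the normal component of $X$ is $O(|x'-z'|^2)$. So \eqref{principle} applies to $\pm X(v-\varphi)$. On the line $x'=z'$ we have $X=T_\alpha+O(\psi)$, and (i) follows.

\step3 \emph{The upper bound in {\rm(ii)}.} Let $q=(v-\varphi)/\psi$. Then $|q|\leq K$, and $|T_\alpha q|\leq C$ by (i). On $\{\psi=0\}$ we have $q=v_n$, so $v_n-v_n(0)-\delta\leq C_\delta|x'|^2$ there for every $\delta>0$. By \eqref{principle}, $v_n\leq v_n(0)+2\delta$ in some $U_{r_2}$. The same bound then holds for $q$, which is an average of $v_n$. For small $\delta$ and $r_2$, it follows that $D^2\varphi-qD^2\rho$ stays in a compact subset of $\Gamma_m$ throughout $U_{r_2}$.

Write $Tq=(T_1q,\dots,T_{n-1}q,0)$. Since $Dq=Tq+q_nD\psi$, we have $D^2v=\widehat A+\psi D^2q$, where
\[
\widehat A=D^2\varphi-qD^2\rho+D\psi\otimes Tq+Tq\otimes D\psi+2q_nD\psi\otimes D\psi .
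\]
Decrease $r_2$ and apply (E) in a frame whose last vector is $D\psi/|D\psi|$. This gives $\widehat A-cI\in\Gamma_k$ wherever $q_n\geq C$.

The function $N=v_n-q=\psi q_n$ is bounded, vanishes on $\{\psi=0\}$, and satisfies
\[
LN=f_n+\frac{F^{ij}\widehat A_{ij}-kf}{\psi}.
\]
Take $z'=0$. For large $\Lambda$ we have $N\leq\Lambda\B$ on $\partial U_{r_2}$. At a positive interior maximum of $N-\Lambda\B$, we have $q_n\geq\Lambda$ and $v_{nn}=q_n+\Lambda\B_n\geq\Lambda$. By \eqref{small}, at this point $F^{ij}\widehat A_{ij}\geq c\F\geq kf$ and $LN\geq-\F$. This contradicts \eqref{bar}. Thus $N\leq\Lambda\B$, and the function $e(t)=q(te_n)-q(0)$ satisfies
\[
e(0)=0,\qquad e'\leq C.
\]
Since $v(te_n)-v(0)-tv_n(0)=te(t)$, the upper bound follows.

\step4 \emph{The lower bound in {\rm(ii)}.} Let $H=v-v(0)-Dv(0)\cdot x$. As $|Tq|\leq C$,
\[
H=\psi\,e(\psi)+O(|x|^2)\leq C|x|^2 .
\]
Let $t$ be small with $e(t)<0$. The ball $B_{2t}(2te_n)$ lies in $\{\psi>0\}$, and $|x|^2\leq4tx_n$ in it. On $B_{t/2}(2te_n)$ we have $t\leq\psi\leq3t$, and hence $H\leq te(t)+Ct^2$.

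So for a suitable $C_1$, the subharmonic function $H-C_1tx_n$ is nonpositive on the large ball and at most $te(t)$ on the small ball. It vanishes at the origin. Comparison with the radial harmonic function in the annulus gives $-C_1t\leq c\,e(t)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KH}]
Condition \eqref{hyp} holds for $u$ at each boundary point, by strict $(k-1)$-convexity. By Lemmas \ref{reduce} and \ref{local}, it suffices to show that $A'=\nabla^2\varphi-u_\nu\mathrm{II}$ satisfies $A'-cI\in\Gamma_m$ on $\partial\Omega$.

Let $\varphi$ be constant. The case where the original $f$ vanishes identically is trivial. Otherwise $\Delta u\geq cf^{1/k}\geq c$ on a fixed ball. Then $u_\nu\leq-c$ by Hopf's lemma, and the claim follows.

Let $f\geq c$ on $\partial\Omega$. We argue as in \cite{CNS,Tr95}. Minimize $P:A'(y)$ over $y\in\partial\Omega$ and over $P$ in the dual cone of $\Gamma_m$ with $\operatorname{tr}P=1$. Let the minimum $b$ be attained at $(y_0,P)$, and extend $P$ with constant entries in a local orthonormal tangent frame. Since $P:\mathrm{II}\geq c$,
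\[
u_\nu\leq\frac{P:\nabla^2\varphi-b}{P:\mathrm{II}}\quad\text{near }y_0,
\]
with equality at $y_0$. The right side is bounded in $C^{1,1}$. In coordinates centered at $y_0$, the function $u_n$ minus a bounded affine function therefore vanishes at the origin and is at most $C|x'|^2$ on the boundary. By \eqref{principle}, $u_{nn}(y_0)\leq C$. As $f(y_0)\geq c$, the matrix $D^2u(y_0)$ lies in a compact subset of $\Gamma_k$. Hence $b\geq c$.
\end{proof}

\section{Monge-Amp\`ere equation}

We use the dilations and the induction on tangential directions of Guan-Trudinger-Wang \cite{GTW}. Since Lemma \ref{local} needs only a $C^1$ bound for the rescaled $G$, the method applies under both (A) and (B).

\begin{proof}[Proof of Theorem \ref{MA}]
We verify \eqref{BE} at a boundary point, taken as the origin. Near it, $\partial\Omega$ is a uniformly convex graph $x_n=\rho(x')$ with $D\rho(0)=0$. After subtracting the tangent plane, $u\geq0$ and $Du(0)=0$. The function $\varphi(x')=u(x',\rho(x'))$ is nonnegative and bounded in $C^{3,1}$. Rotate the coordinates so that
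\[
D^2\varphi(0)=\operatorname{diag}(b_1,\dots,b_{n-1}),\qquad0<b_1\leq\dots\leq b_{n-1}\leq C.
\]

\step1 \emph{Rescaling.} Fix $j\leq n-1$. Put $\beta=b_j$ and
\[
\lambda_i=\frac{\beta}{\sqrt{\max\{b_i,\beta\}}}\leq\sqrt\beta,\qquad x_i=\lambda_iy_i\ \ (i<n),\qquad x_n=\beta y_n,\qquad v(y)=\frac{u(x)}{\beta^2}.
\]
The new data are $\tilde\rho=\rho/\beta$, $\tilde\varphi=\varphi/\beta^2$ and $\tilde G=G/\bar b$, where
\[
\bar b=\prod_{i<n}\max\{b_i,\beta\}^{1/(n-1)}\geq\beta .
\]
Let $\psi$, $U_r$ and $T_i$ now refer to the variables $y$. Write $\hat y=(y_1,\dots,y_j)$, and let $\hat I$ be the projection onto these coordinates.

On a fixed ball we have $\|\tilde\rho\|_{C^3}\leq C$, $D^2\tilde\rho\geq c\hat I$ and $|D^4\tilde\varphi|\leq C$. Also $I-\hat I\leq D^2\tilde\varphi(0)\leq I$. Since $\tilde\varphi\geq0$, its cubic Taylor polynomial is bounded below on that ball, and so its odd part is bounded. Hence $\|\tilde\varphi\|_{C^3}\leq C$.

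For a small fixed $r$, each point of $U_r$ lies on a chord parallel to $e_1$ whose endpoints satisfy $|y'|\leq C\sqrt r$. By convexity, $0\leq v\leq C$ in $U_r$.

We next bound $\tilde G$. We have $|\partial_n\tilde G|\leq K\beta/\bar b\leq K$. Moreover $D^2\tilde G\geq-CI$ in case (A), and $|D\tilde G^{1/2}|\leq C$ in case (B). Take a fixed ball $B_{4\delta}(re_n/2)\subset U_r$. On $B_{3\delta}(re_n/2)$ the gradient of $v$ is bounded, and hence so is $\int\tilde G^{n-1}=\int\det D^2v$. In both cases it follows that $\tilde G\leq C$ on $B_{2\delta}(re_n/2)$. The bound for $\partial_n\tilde G$ transfers this to $B_{2\delta}(0)$. Again in both cases, we conclude that $\|\tilde G\|_{C^1(B_\delta(0))}\leq C$.

\step2 \emph{The gradient bound.} We show by downward induction on $j$ that $|Dv|\leq C$ in $U_c$. Once this is known for a given $j$, condition \eqref{hyp} holds. Lemma \ref{local}(i) then gives, in the original variables,
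\[
|T_i(u-\varphi)|\leq C\sqrt{b_i}\,\big(x_n-\rho(x')\big)\qquad(i\geq j)
\]
on the set corresponding to $U_c$. Each $\lambda_i$ is nondecreasing in $\beta$, so these sets shrink as $j$ decreases. At level $j$ we may therefore assume
\[
|T_i(v-\tilde\varphi)|\leq C\psi\quad\text{in }U_r\quad\text{for }i>j,
\]
which is vacuous for $j=n-1$. Integrate along the level sets of $\psi$, starting from $y'=(\hat y,0)$. Since $v\geq0$ and $\tilde\varphi(\hat y,0)\leq C|\hat y|^2$, we obtain
\begin{equation}\label{sep}
v\geq\tilde\varphi-C_1\big(|\hat y|^2+\psi\big)\quad\text{in }U_r.
\end{equation}

Decrease $r$ so that $D^2\tilde\varphi\geq\frac34I-\hat I$ and $\tilde G\leq C$ in $U_r$. For small $|z'|$ consider
\[
\underline v=\tilde\varphi-2C_1|\hat y-\hat z|^2-\tfrac18|y'-z'|^2-\Lambda\psi+J\psi^2 .
\]
Fix $J$ with $2J\,4^{1-n}\geq\sup\tilde G^{n-1}$, and then take $\Lambda$ large. Then
\[
D^2\underline v\geq\tfrac14\operatorname{diag}(1,\dots,1,0)+2J\,D\psi\otimes D\psi,
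\]
so $\underline v$ is a convex subsolution. On $\{\psi=0\}$ we have $\underline v\leq v$. By \eqref{sep},
\[
v-\underline v\geq\tfrac18|y'-z'|^2+\psi-2C_1|z'|^2 .
\]
The right side is nonnegative on the rest of $\partial U_r$ if $|z'|\leq c$. Hence $v\geq\underline v$ in $U_r$. Taking $y'=z'$ gives $v\geq\tilde\varphi-\Lambda\psi$ in $U_c$.

Convexity in $y_n$ gives $v\leq\tilde\varphi+C\psi$. So the oscillation of $v$ on $B_{c\psi(y)}(y)$ is at most $C\psi(y)$. By convexity, $|Dv|\leq C$ in a smaller $U_c$. This completes the induction.

\step3 For $j=1$ we have $D^2\tilde\varphi(0)=I$ and $v_n(0)=0$. Lemma \ref{local}(ii) gives $u(te_n)\leq Ct^2$ for $t\leq cb_1$. For larger $t$, consider the chord through $te_n$ parallel to $e_1$. At its endpoints $x_1^2\leq Ct$, and
\[
\varphi(x_1e_1)\leq\varphi(x_1e_1)+\varphi(-x_1e_1)\leq b_1x_1^2+Cx_1^4\leq Ct^2 .
\]
By convexity, $u(te_n)\leq Ct^2$ again. This proves \eqref{BE}, and Lemma \ref{reduce} finishes the proof.
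\end{proof}

\section{Counterexamples}

In this section $x=(t,x')\in\mathbb R\times\mathbb R^{n-1}$ and $r=|x'|$.

\subsection{The case (i)}

The function $g$ is built by adding, one after another, quartic polynomials in $t$ which have a local maximum at $t=0$. Each of them raises $u_{tt}$ by a definite amount. When $p<m/2$, each can be taken arbitrarily small in $C^\infty$.

Fix $p<m/2$, and let $u_g$ be the solution in $B_1$ with $f=g^p$ and $\varphi=0$. Let $\G$ be the set of functions $g\geq0$ on $\mathbb R^n$ with the following properties. First, $g$ depends only on $|t|$ and $r$, and all its positive powers are smooth. Second, for some $R\in(1/4,1/2]$ and $\ell\in(0,1/10]$, we have $\{g>0\}=\{r>R\}$ and
\[
g_t\leq0,\qquad\partial_tu_g\geq\ell t\qquad\text{for }0\leq t\leq\ell,\ r\leq R+\ell .
\]
For $g\in\G$ we have $u_g\in C^{1,1}(\overline{B_1})$ by Theorem \ref{KH}. We set
\[
M(g)=\liminf_{(t,r)\to(0^+,R)}\frac{\partial_tu_g}{t}>0 .
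\]

The set $\G$ contains the function equal to $e^{-1/(r-1/2)}$ for $r>1/2$ and to $0$ otherwise. Indeed, consider the classical solution $u$ with right-hand side $g^p+\eps$. It satisfies $Lu_t=0$, with $u_t=0$ on $\{t=0\}$ and $u_t=t|Du|\geq ct$ on the upper half of $\partial B_1$. Hence $u_t\geq ct$ for $t\geq0$, uniformly in $\eps$.

\begin{lemma}\label{growth}
If an open subset $\mathcal N$ of $C^N(\overline{B_2})$ meets $\G$, then $\|D^2u_g\|_{L^\infty(B_{3/4})}$ is unbounded on $\G\cap\mathcal N$.
\end{lemma}

\begin{proof}
Suppose that it is bounded by $M^*$, so that $M(g)\leq M^*$ on $\G\cap\mathcal N$. Fix $M_0>0$ smaller than $M(g)$ for some $g\in\G\cap\mathcal N$. We find $c_0>0$ with the following property:
\begin{quote}
if $g\in\G\cap\mathcal N$ and $M(g)>M\geq M_0$, then $M(\tilde g)>M+c_0$ for some $\tilde g\in\G\cap\mathcal N$.
\end{quote}
Iterating this gives a contradiction.

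Unless indicated otherwise, constants depend only on $n,k,p,M_0,M^*$. Parameters $\eps_0,\eta\in(0,1/4)$ and $D>2$ of this kind are fixed in Step 4. After them we take $d$, then $\kappa$, then $\eps$ small, depending on $g$. In particular $R-dD>1/4$ and $d<\ell$. Decreasing $\ell$, we have $\partial_tu_g\geq M't$ for $0\leq t\leq\ell$ and $|r-R|\leq\ell$, with some $M'>M$.

\step1 \emph{The perturbation.} Put
\[
t=\kappa\tau,\qquad r=R+d\xi,\qquad P(z)=z^4-z^2+1,\qquad\alpha^p=\tbinom{n-2}{k-2}\kappa^{2m}d^{-k}.
\]
Let $\chi(\xi)=e^{-1/(\xi+1)}$ for $\xi>-1$, and $\chi=0$ otherwise. Define
\[
\tilde g=g+\alpha\,\chi(\xi)P(\sqrt\eta\,\tau).
\]
Every derivative of $\tilde g-g$ is $O(\kappa^{2m/p-4})$ on $B_2$. Since $p<m/2$, we have $\tilde g\in\mathcal N$ for small $\kappa$.

Let $u$ be the classical solution in $B_1$ with right-hand side $f=\tilde g^p+\eps$ and zero boundary values. It depends only on $|t|$ and $r$. As $4p/m<2$, the function $(\tilde g-g)^{p/m}$ is bounded in $C^2(B_2)$ when $\kappa\to0$. An $\ell^a$ norm of nonnegative semiconvex functions is semiconvex, being a supremum of their linear combinations with coefficients in $[0,1]$. Hence $f^{1/m}$ is uniformly semiconvex, and the estimate behind Theorem \ref{KH} bounds $D^2u$ uniformly in $\kappa$ and $\eps$.

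Therefore $u\to u_g$ in $C^1(\overline{B_1})$ as $\kappa,\eps\to0$. By the Evans-Krylov theorem, the convergence also holds in $C^2_{\rm loc}(B_1\cap\{r>R\})$. Likewise $u\to u_{\tilde g}$ in $C^1$ as $\eps\to0$ with $\kappa$ fixed.

\step2 \emph{The equation.} Let $b=(n-k)/m$ and $q=u_r/r$. Since $\Delta_{x'}u>0$, we have $q>0$. For a constant $b'\in[0,b^2]$,
\[
\sigma_k\big[D^2u\big]=\tbinom{n-2}{k-2}q^{m-1}\big[(u_{tt}+bq)(u_{rr}+bq)-u_{tr}^2-b'q^2\big].
\]
Put $u=\kappa^2U$, $w=U_\tau$ and $y=U_\xi>0$, and set
\[
\mathsf A=w_\tau+\frac{b\kappa^2y}{dr},\qquad\mathsf B=y_\xi+\frac{bdy}{r},\qquad h=\frac{r^{m-1}f}{\alpha^p}.
\]
Then $\mathsf A,\mathsf B>0$ by ellipticity, and the equation reads
\begin{equation}\label{radial}
\mathsf A\mathsf B-w_\xi^2-b'\kappa^2y^2/r^2=h/y^{m-1}.
\end{equation}
Differentiating in $\tau$ gives the elliptic equation
\begin{equation}\label{lin}
\mathsf Bw_{\tau\tau}-2w_\xi w_{\tau\xi}+\mathsf Aw_{\xi\xi}+\mathsf Cw_\xi=h_\tau/y^{m-1},
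\end{equation}
where, with $X=h^{1/m}/y$,
\[
\mathsf C=(m-1)X^m+\frac{b\kappa^2\mathsf B}{dr}+\frac{bd\mathsf A}{r}-\frac{2b'\kappa^2y}{r^2}\geq(m-1)X^m .
\]
The last inequality follows from $\mathsf A\mathsf B\geq b'\kappa^2y^2/r^2$ and the arithmetic-geometric mean inequality. We also record that $X^{m-1}\leq1+(m-1)X^m$.

For $0\leq t\leq\ell$ and $r\leq R+\ell$ we have $g_t\leq0$. Moreover $P^{p/m-1}P'(z)\leq Cz$ for $z\geq0$. These facts give, in that region,
\begin{equation}\label{source}
h_\tau=0\quad\text{for }\xi\leq-1,\qquad h_\tau\leq C\eta\tau\,h^{1-1/m}\quad\text{for }\xi>-1 .
\end{equation}

\step3 \emph{A first lower bound for $w$.} Let $R_1=R+\eps_0d$, and define $\mu=1/Y$, where
\[
Y(\xi)=\frac1M+C_1\eta\big[(2+\eps_0)^3-(\xi+2)_+^3\big]+\frac2{\ell^2}\big(R_1-r+R_1^2-r^2\big).
\]
We have $Y'<0$ and $Y''<0$, hence $\mu'>0$ and $\mu''>0$. We claim that
\begin{equation}\label{first}
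w\geq\tau\mu(\xi)\qquad\text{for }0\leq t\leq\ell,\ r\leq R_1 .
\end{equation}
This holds on $\{t=0\}$ by symmetry. Note that $\mu\leq M<M'$ everywhere, and $\mu\leq\ell/2$ for $r\leq R-\ell$. So by the convergence in Step 1, \eqref{first} also holds on $\{t=\ell\}$ and on $\{r=R_1\}$.

A negative minimum of $w-\tau\mu$ cannot lie on the axis $r=0$, where $w_\xi=0<\tau\mu'$. At any other negative minimum we have $\mathsf A\geq\mu$ and $w_\xi=\tau\mu'$. Then \eqref{lin} gives
\[
\frac{h_\tau}{\tau y^{m-1}}\geq\mu\mu''-2\mu'^2+(m-1)X^m\mu'=-\frac{Y''}{Y^3}-(m-1)X^m\frac{Y'}{Y^2}.
\]
For $\xi\leq-1$ this contradicts \eqref{source}. For $\xi>-1$ we have $Y\leq2/M_0$, as $\eta$ and $d$ are small. The right side is then at least $cC_1\eta X^{m-1}$, while the left side is at most $C\eta X^{m-1}$. Fixing $C_1$ large proves \eqref{first}.

Letting $\eps\to0$ shows that $\tilde g\in\G$, with radius $R-d$. Hence $|D^2u_{\tilde g}|\leq M^*$ in $B_{3/4}$. For small $d$, \eqref{first} also yields
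\begin{equation}\label{loss}
w\geq\big(M-C_2\eta\min\{1,\eps_0+|\xi|\}\big)\tau\qquad\text{for }0\leq t\leq\ell,\ -D\leq\xi\leq0.
\end{equation}

\step4 \emph{The gain.} Fix a smooth function $\zeta$ on $(-\infty,0]$ such that $\zeta(-\infty)=-\infty$, $\zeta(-1)=2$, $\zeta(0)=-1$, and $\zeta',\zeta''>0$ outside $I=(-\frac12,-\frac14)$. Put $\delta=pM_0/24$, and fix $\tau_0$ with $\delta\tau_0^2\geq C_2+\max\zeta$. We work in the rectangle
\[
S=\{0<\tau<\tau_0,\ -D<\xi<-\eps_0\}.
\]

We first estimate $y$. At $\tau=0$ we have $w_\xi=0$ and $w_\tau\geq\mu$. So \eqref{radial} gives $(y^m)_\xi\leq mh/\mu$ there. Now $y=0$ on the axis, $h=O(\eps)$ for $\xi\leq-1$, and $h\leq C$ for $-1\leq\xi\leq0$. Hence $y(0,\xi)\leq C$ for $\xi\leq0$. Since $|w|\leq M^*\tau+1$, it follows that
\[
U(\tau,0)-U(\tau,-1)\leq C\qquad\text{for }0\leq\tau\leq\tau_0 .
\]
Also $(r^by)_\xi=r^b\mathsf B>0$. Thus $y\leq C/\eps_0$ in $S$, and $y\leq C$ for $\xi\in I$.

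For the limit $u_{\tilde g}$, which is smooth where $\xi>-1$, we have $\mathsf A\leq C$. Then \eqref{radial} gives $((r^by)^m)_\xi\geq ch$. So $y\geq c$ for $\xi\in I$, and the same holds for $u$ by $C^1$ convergence. In conclusion, $y$ and $h$ lie between two positive constants on $S\cap\{\xi\in I\}$.

Let $\delta_1\in(0,1)$ be a small constant, and put
\[
W=M\tau+\eta\big(\delta_1\zeta(\xi)\tau-\delta\tau^3\big).
\]
After $\delta_1$, choose $D$ and $\eps_0$ so that $\delta_1\zeta(-D)\leq-C_2$ and $2C_2\eps_0\leq\delta_1$. By \eqref{loss}, $w\geq W$ on $\partial S$.

Suppose that $w-W$ has a negative minimum in $S$. Let $o(1)$ denote quantities which are small when $\eta,\kappa,\eps$ are chosen small in this order, the smallness of $\eta$ being independent of $g$. At the minimum point $Dw=DW$. Hence $\mathsf A=M+o(1)$, and by \eqref{radial},
\[
\mathsf B\leq\frac{2h}{M_0y^{m-1}}+o(1).
\]
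In $S$ we have $g=0$. We may also assume $\sqrt\eta\,\tau_0\leq1/2$, and $P'(z)/P(z)\leq-z$ for $0\leq z\leq1/2$. Thus $h_\tau\leq-p\eta\tau(h-h_1)$, where $h_1=\eps r^{m-1}/\alpha^p$. Furthermore,
\[
h_1/y^{m-1}\leq h_1^{1/m}X^{m-1}=o(1)(1+\mathsf C).
\]
Insert $D^2w\geq D^2W$ into \eqref{lin} and divide by $\eta\tau$. By the choice of $\delta$, we obtain
\[
0\geq\frac{ph}{2y^{m-1}}+\delta_1\big(\mathsf A\zeta''+\mathsf C\zeta'\big)-o(1)(1+\mathsf C).
\]
For $\xi\notin I$ this is impossible, since $\zeta'$ and $\zeta''$ have positive lower bounds on $[-D,0]\setminus I$. For $\xi\in I$, the first term is at least $c$ and $\mathsf A,\mathsf C\leq C$, with constants independent of $\delta_1$, $D$ and $\eps_0$. So it is again impossible if $\delta_1$ was fixed small enough.

Hence $w\geq W$ in $S$. Letting $\eps\to0$ and then $(\tau,\xi)\to(0,-1)$ gives $M(\tilde g)\geq M+2\delta_1\eta$. The required property holds with $c_0=\delta_1\eta$.
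\end{proof}

\begin{proof}[Proof of Theorem \ref{CE}\,{\rm(i)}]
The map $g\mapsto\|D^2u_g\|_{L^\infty(B_{3/4})}\in[0,\infty]$ is lower semicontinuous under uniform convergence of $g$. By Lemma \ref{growth}, the set where it exceeds $j$ is open and dense in the closure of $\G$ in $C^\infty(\overline{B_2})$. By Baire's theorem, some $g$ in this closure has $u_g\notin C^{1,1}(B_{3/4})$.
\end{proof}

\subsection{The cases (ii) and (iii)}

\begin{proof}[Proof of Theorem \ref{CE}\,{\rm(ii), (iii)}]
Let $a\geq1$ be large and $\delta>0$ small. Let $\chi(t)\geq0$ be smooth and convex, vanishing exactly on $[-\delta,\delta]$. Put
\[
\varrho=r^2+\chi(t),\qquad\phi=\exp(-\varrho^{-a}),\qquad S=t^2+\phi,\qquad\Omega=\{S<2\delta^2\},
\]
and take $\Omega_0=\{S<3\delta^2\}$. On $\partial\Omega$ we have $\varrho>0$, so $\Omega$ is smooth and uniformly convex. For a small $\eps>0$, let $u=\Phi(S)-\Phi(2\delta^2)$, where
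\[
\Phi'(S)=\big(\log(1/S)\big)^{\eps}\ \text{ in case (ii)},\qquad\Phi'(S)=S^{-\eps}\ \text{ in case (iii)}.
\]
In both cases $E=-S\Phi''/\Phi'$ lies in $(0,1/4]$.

The functions $\sqrt\phi$ and $\sqrt S$ are convex in $\Omega_0$, so $DS\otimes DS\leq2S\,D^2S$. Hence
\[
D^2u=\Phi'\Big(D^2S-\frac ES\,DS\otimes DS\Big)\geq\tfrac12\Phi'D^2S .
\]
Thus $u$ is convex and smooth away from the origin. It is not $C^{1,1}$ near the origin, because $u_t/t=2\Phi'(S)$ is unbounded. Define $f=\sigma_k[D^2u]$, with $f(0)=0$. No $k$-admissible function touches $u$ from below at the origin, since $u(0,x')-u(0)$ vanishes there to infinite order. So $u$ is the solution with this right-hand side. It remains to show that $g=f^{1/p}\in C^s$.

Let $\phi'=d\phi/d\varrho$. All rows of $D^2u$ except the first contain the factor $\phi'$. So locally away from the origin, $f=(\phi')^mH$, where $H\geq c$ and the derivatives of $H$ are bounded by powers of $1/\varrho$. Hence $g$ is smooth away from the origin.

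Near the origin $\varrho=r^2$. Put $J=r^{-2a}$ and $\lambda=\sqrt\phi$. The matrix $D^2S$ has the eigenvalues $2$, $\phi_{rr}$ and $\phi_r/r$, and
\[
f=f_0(r)\,\Phi'(S)^k\Big[1-E\,\frac{\alpha_1(r)t^2+\alpha_2(r)\phi}{S}\Big].
\]
Here $f_0=\sigma_k[D^2S]\leq C\phi^mr^{-2m}J^k$ and $0\leq\alpha_1,\alpha_2\leq2$. The derivatives of $\log f_0$, $\log\phi$, $\alpha_1$ and $\alpha_2$ are bounded by powers of $1/r$. Therefore, for some $N$ depending on $a$ and the order of the derivative,
\[
|\partial_t^jD_{x'}^ig|\leq Cg\,r^{-N}\lambda^{-j},\qquad|\partial_t^jg|\leq Cg\,E\,S^{-j/2}\quad(j\geq1).
\]

In case (iii), $g\leq Cr^{-N}\lambda^{2(m-k\eps)/p}$. For small $\eps$ the last exponent exceeds $s$. Since $\lambda$ vanishes to infinite order at $r=0$, we get $|D^jg|\leq C\lambda^{s-j}$ for every $j$.

In case (ii) we have $p>k$, $g\leq C\lambda^sr^{-s}J^{k(1+\eps)/p}$ and $ES^{-j/2}\leq J^{-1}\lambda^{-j}$. Fix $\eps$ with $k(1+\eps)<p$, and then take $a$ large. This gives $|\partial_t^jg|\leq C\lambda^{s-j}$ for $j=1,2$. A derivative of order $j$ which involves $x'$ is bounded by $Cr^{-N}\lambda^{s-j+1}$. So $|D^jg|\leq C\lambda^{s-j}$ for $j=1,2$.

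In both cases these bounds imply $g\in C^s$, because $\lambda$ is Lipschitz. For $s=1$ this is immediate. Otherwise, to compare $D^{\lceil s\rceil-1}g$ at two points $x$ and $z$, use the bound of order $\lceil s\rceil$ if $|x-z|\leq c\lambda(x)$, and the bound of order $\lceil s\rceil-1$ if not.
\end{proof}

\end{document}
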